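\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cyc}{\operatorname{cyc}}

\title{Large $N$ Limits of $O(N)$ Random Tensor Models\\ with Arbitrary Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study real tensor models with $O(N)^{\otimes D}$ invariance, $D\geq3$, and an arbitrary finite set of interactions. We first prove that the scalings which admit a large $N$ expansion form a rational polyhedron, and that on its boundary some order of the expansion contains infinitely many Feynman graphs. In particular, every interaction has a rational optimal scaling. We then classify the graphs of degree zero for the scaling of Carrozza--Tanasa and Ferrari--Rivasseau--Valette. Their two-point function is always algebraic, and for positive weights their susceptibility exponent is $1/2$. Finally, we construct two interactions of rank three which mark the limits of these results. At optimal scaling, the first is dominated by planar maps, with exponent $-1/2$, and the second has only finitely many leading order graphs.
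\end{abstract}

\noindent\emph{MSC classification:} 81T18; 83C27; 05C30.

\section{Introduction}

Random tensors extend matrix models to higher dimensions, and most of their applications rest on a large $N$ expansion \cite{Gurau,BGR}. To obtain one, each coupling constant must be multiplied by a power of $N$ that depends on the interaction. If this power is too large there is no expansion. If it is too small, each order contains only finitely many graphs and there is no critical regime.

Carrozza and Tanasa \cite{CT} introduced the $O(N)^{\otimes3}$ models and gave an explicit scaling for which the expansion exists, whatever the interactions. For quartic interactions they identified the leading and next-to-leading graphs, computed the critical exponents, and conjectured a branched polymer phase. Ferrari, Rivasseau and Valette \cite{FRV} extended this scaling, which we call \emph{standard}, to every rank. They showed that it is optimal for maximally single-trace interactions, and classified the leading graphs of the complete interaction in prime rank. They left the general classification as an open problem. The quartic model has since been analysed at all orders \cite{BNT}, and the sextic models at leading order \cite{PS,BKMT}.

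The standard scaling is not always the best one. The search for the optimal scaling of a given interaction was formulated, mainly for complex tensors, by Bonzom \cite{BonzomReview,BonzomHDR} and Lionni \cite{Lionni}. It has been carried out for particular families, such as the planar bipartite bubbles of rank three \cite{BonzomBalls}. To our knowledge it was not known whether every interaction has a scaling for which the expansion exists and some order contains infinitely many graphs, nor whether this scaling is rational. Planar phases are known in rank four \cite{BDR}, while the rank three models solved so far are tree-like.

\medskip

In this paper we treat arbitrary interactions in arbitrary rank. We show that the scalings with a large $N$ expansion form a rational polyhedron, and that each point of its boundary has an order with infinitely many graphs (Theorem~\ref{thm:poly}). For the standard scaling, we classify all graphs of degree zero (Theorem~\ref{thm:class}) and compute their critical exponent (Theorem~\ref{thm:crit}). Two stronger statements suggest themselves: that the infinite family can always be found at \emph{leading} order, as required in \cite{BonzomReview}, and that in rank three the leading order is always tree-like. We show that both are false (Theorem~\ref{thm:ex}).

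Several of our tools have a history. Gluing a graph to its mirror image generalizes the mirror melons of \cite{FRV}. Replacing a subgraph by another with the same boundary, and flipping pairs of lines, are used in \cite{BonzomReview,BonzomBalls}. Random bubbles were used by Gurau, Joos and Sudakov \cite{GJS} to disprove large $N$ factorization (see also \cite{BK}), and one of our estimates is a local form of their counting argument.

\medskip

Section~\ref{sec:general} defines the model and determines its admissible scalings. Sections~\ref{sec:lo} and~\ref{sec:critical} deal with the leading graphs and the critical behaviour at the standard scaling. Section~\ref{sec:examples} contains the two counterexamples.

\section{General model and optimal large $N$ expansion}\label{sec:general}

Fix $D\geq3$. A \emph{bubble} $b$ is a connected graph, not necessarily bipartite, in which each node meets exactly one edge of each color $1,\dots,D$. It encodes an invariant $I_b(T)$ of a real tensor of rank $D$. We write $N_b$ for its number of nodes, and $b_2$ for the bubble with two nodes. Let $\cB$ be a finite set of bubbles with $4\leq N_b\leq p$. Given a \emph{scaling} $\rho\in\mathbb R^{\cB}$, consider the formal integral
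\[
Z_N=\int[dT]\,\exp\Big(-N^{D/2}\Big(\tfrac12I_{b_2}(T)+\sum_{b\in\cB}t_b\,N^{-\rho(b)}I_b(T)\Big)\Big).
\]

A \emph{vacuum graph} $\cG$ consists of copies of bubbles whose nodes are paired by \emph{lines} of color $0$. It is connected unless stated otherwise. A \emph{face} of color $i$ is a cycle of alternating colors $0$ and $i$, and its length is its number of lines. We denote by $V$, $L$, $F_i$ and $F$ the numbers of bubbles, lines, faces of color $i$, and faces. The multigraph $\Gamma(\cG)$ has the bubbles as vertices and the lines as edges. Its degrees are even, so it has no bridge.

If $\cG$ has $n_b$ bubbles of type $b$, its amplitude is proportional to $N^{D-\omega(\cG)}$, where the \emph{degree} is
\begin{equation}\label{eq:degree}
\omega(\cG)=D+s(\cG)-F(\cG),\qquad s(\cG)=\sum_b s_bn_b,\qquad s_b=\frac D4N_b-\frac D2+\rho(b).
\end{equation}

\begin{definition}
A scaling is \emph{admissible} if $\omega$ is bounded from below on vacuum graphs. The set of admissible scalings is denoted by $\cA$.
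\end{definition}

Cutting one line in each of two vacuum graphs and reconnecting them crosswise destroys $D$ faces, so the degrees add. Hence $\rho$ is admissible if and only if $\omega\geq0$ on all vacuum graphs.

\subsection{Open graphs and reflections}

An \emph{open graph} $S$ is a connected graph of the same kind in which some nodes, at least two, are left unpaired. These are its \emph{legs}. A \emph{strand} is a path of alternating colors $i$ and $0$ between two legs. The \emph{boundary} $\partial S$ is the colored graph whose nodes are the legs and whose edges are the strands.

Let $W(S)$ be the number of strands. Let $\lambda(S)$ be the minimum, over nonempty proper sets $Y$ of legs, of the number of strands with exactly one end in $Y$. Thus $0\leq\lambda(S)\leq D$. We put
\[
\Psi(S)=2F(S)+W(S),\qquad \delta(S)=\lambda(S)+2s(S)-\Psi(S),
\]
and call $\delta(S)$ the \emph{defect}. If $S$ is a vacuum graph $\cG$ with one line removed, then $F(S)=F(\cG)-D$ and $W(S)=\lambda(S)=D$, so that
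\begin{equation}\label{eq:open}
\delta(S)=2\omega(\cG).
\end{equation}

\begin{lemma}\label{lem:ring}
For every open graph $S$ and every $m\geq1$, some vacuum graph made of $2m$ copies of $S$ has degree $D-\lambda(S)+m\,\delta(S)$. In particular $\delta\geq0$ when $\rho$ is admissible.
\end{lemma}
\begin{proof}
Let $Y$ realize $\lambda=\lambda(S)$, and index the copies by $\mathbb Z/2m\mathbb Z$. Join each leg in $Y$ of copy $2a$ to the same leg of copy $2a+1$. Join each other leg of copy $2a+1$ to the same leg of copy $2a+2$. A strand with exactly one end in $Y$ produces one face, which goes around the ring. Every other strand produces $m$ faces. There are therefore $2mF(S)+m(W(S)-\lambda)+\lambda$ faces, and \eqref{eq:degree} gives the result.
\end{proof}

Suppose that we partition the bubbles of $S$ and cut the lines between different parts. A strand cut $j$ times becomes $j+1$ strands. A face that is cut is cut $j\geq2$ times, and becomes $j$ strands. Therefore
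\begin{equation}\label{eq:cut}
\sum_{\text{parts }A}\Psi(A)-\Psi(S)\ \geq\sum_{\text{strands of }S}(\text{number of cuts on the strand})\ \geq\ 0.
\end{equation}
The next lemma improves on this, and the whole section rests on it.

\begin{lemma}\label{lem:split}
Let an open graph $S$ be cut into two connected parts $A$ and $B$, each containing a leg of $S$. Then $\delta(S)-\delta(A)-\delta(B)$ is a non-negative integer, independent of $\rho$.
\end{lemma}
\begin{proof}
This quantity equals the integer $\Psi(A)+\Psi(B)-\Psi(S)+\lambda(S)-\lambda(A)-\lambda(B)$.

Let $Y$ realize $\lambda(S)$. Some leg of $S$ in $A$ and some leg of $S$ in $B$ lie on opposite sides of $Y$, since otherwise all legs would lie on one side. Replacing $Y$ by its complement if necessary, we may assume that the set $Y_A$ of legs of $S$ in $A$ that belong to $Y$, and the set $Y_B$ of legs of $S$ in $B$ that do not belong to $Y$, are both nonempty. They are proper sets of legs of $A$ and $B$, because they omit the legs created by the cut. Hence $\lambda(A)+\lambda(B)$ is at most the number of strands of $A$ or $B$ with exactly one end in $Y_A\cup Y_B$.

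Each of these is a segment of a strand of $S$. Consider a strand of $S$ which is cut $j$ times. Set $\varepsilon=1$ if it has exactly one end in $Y$, and $\varepsilon=0$ otherwise. We claim that it contributes at most $j+\varepsilon$ segments. If $j=0$, it contributes $\varepsilon$. If $j\geq1$, only its two end segments can contribute, which settles the case $j\geq2$. If $j=1$ and both contribute, then one end is in $Y_A$ and the other in $Y_B$, so $\varepsilon=1$.

Summing over the strands and using \eqref{eq:cut}, we get $\lambda(A)+\lambda(B)\leq\Psi(A)+\Psi(B)-\Psi(S)+\lambda(S)$.
\end{proof}

\subsection{Decomposition into petals}

\begin{definition}
A \emph{petal} is an open graph whose legs all lie on one bubble, called its \emph{root}. Its \emph{type} $\theta(S)$ is the isomorphism class of $\partial S$.
\end{definition}

A petal has at most $p$ legs, so the set $\cT$ of types is finite.

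\begin{lemma}\label{lem:petals}
Every open graph $X$ can be cut into petals $S_1,\dots,S_k$ such that $\delta(X)-\sum_a\delta(S_a)\in\mathbb N$, and such that, for each $a$, every component of $X\setminus S_a$ contains a leg of $X$.
\end{lemma}
\begin{proof}
If $X$ is not a petal, two different bubbles carry legs. In a spanning tree of $X$, remove an edge of the path between them. This cuts $X$ into parts $A$ and $B$ as in Lemma~\ref{lem:split}, and we decompose both by induction. If $S_a\subset A$, each component of $A\setminus S_a$ contains a leg of $A$. So it either contains a leg of $X$ or is attached to $B$, which is connected and contains a leg of $X$.
\end{proof}

Let $S$ be a petal whose root $u$ is a copy of $b$. Removing $u$ leaves at most $p$ components $C_1,\dots,C_q$. We cut each of them into petals by Lemma~\ref{lem:petals}, making one fixed choice for each $S$. The resulting petals $S_1,\dots,S_k$ are the \emph{children} of $S$. Note that $k$ is not bounded. We have
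\begin{equation}\label{eq:rule}
\delta(S)=2s_b+e(S)+\sum_{a=1}^k\delta(S_a),\qquad e(S)\in\mathbb Z,\qquad e(S)\geq-2Dp,
\end{equation}
and $e(S)$ does not depend on $\rho$. To check the lower bound, view $u$ together with its loops as an open graph. It satisfies $\Psi(u)\leq Dp$, since each of its faces and strands uses one of its at most $Dp/2$ edges. Lemma~\ref{lem:petals} and \eqref{eq:cut} then give
\[
e(S)\geq\lambda(S)-\Psi(S)-\sum_j\big(\lambda(C_j)-\Psi(C_j)\big)\geq-\Psi(u)-\sum_j\lambda(C_j)\geq-2Dp.
\]

Iterating, we attach to $S$ a rooted tree of petals, with one vertex for each bubble. We will use two of its properties.
\begin{itemize}
\item[(P1)] Replacing a descendant $S'$ by a petal $S''$ of the same type turns $S$ into a petal of the same type as $S$, with defect $\delta(S)-\delta(S')+\delta(S'')$. Indeed, the faces and strands which leave $S'$ depend on $S'$ only through $\partial S'$.
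\item[(P2)] For every strict descendant $S'$, the graph $S\setminus S'$ is connected. For a child, this follows from Lemma~\ref{lem:petals}, since all legs of $C_j$ lead to $u$. The general case follows by induction, since a petal is attached to the rest of the graph through its root.
\end{itemize}

\subsection{The admissible scalings}

\begin{theorem}\label{thm:poly}
Let $\cB$ be any finite set of bubbles.
\begin{enumerate}
\item[(i)] The set $\cA$ is defined by finitely many linear inequalities with rational coefficients.
\item[(ii)] For $\rho\in\cA$, the degree takes finitely many values in each bounded interval.
\item[(iii)] If $\rho$ is in the interior of $\cA$, then $\omega\geq cV$ for some $c>0$, so that each order contains finitely many graphs. If $\rho$ is on the boundary of $\cA$, then infinitely many graphs have the same degree $\omega_*$, for some $\omega_*\leq D$.
\end{enumerate}
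\end{theorem}
\begin{proof}
(i) We claim that $\rho$ is admissible if and only if there are numbers $d_\theta\geq0$, $\theta\in\cT$, such that every petal $S$ satisfies
\begin{equation}\label{eq:LP}
d_{\theta(S)}\leq2s_b+e(S)+\sum_{a}d_{\theta(S_a)}.
\end{equation}
If $\rho$ is admissible, let $d_\theta$ be the infimum of $\delta$ over petals of type $\theta$. It is non-negative by Lemma~\ref{lem:ring}. Replacing all children by petals of nearly minimal defect, we deduce \eqref{eq:LP} from \eqref{eq:rule} and (P1). Conversely, \eqref{eq:rule} and \eqref{eq:LP} give $\delta(S)\geq d_{\theta(S)}\geq0$ for all petals, by induction. Then $\omega\geq0$ by \eqref{eq:open} and Lemma~\ref{lem:petals}.

For fixed $b$ and $\theta(S)$, the inequality \eqref{eq:LP} is determined by a vector of non-negative integers, namely $e(S)+2Dp$ and the numbers of children of each type. Since $d_\theta\geq0$, a componentwise smaller vector gives a stronger inequality. By Dickson's lemma, every subset of $\mathbb N^{1+|\cT|}$ has finitely many minimal elements. So finitely many of the inequalities \eqref{eq:LP} imply all the others. Thus $\cA$ is the projection of a rational polyhedron, and is itself one.

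(ii) From now on $\rho\in\cA$, and $d_\theta$ is the infimum above. Let the \emph{slack} $\sigma(S)\geq0$ be the difference between the two sides of \eqref{eq:LP}. Summing \eqref{eq:rule} over the tree of $S$, we find
\begin{equation}\label{eq:slack}
\delta(S)=d_{\theta(S)}+\sum_{S'\text{ in the tree of }S}\sigma(S').
\end{equation}
Call a set of reals \emph{locally finite} if it has finitely many elements below any bound. The finite sums of non-negative elements of such a set again form such a set. A slack is the sum of one of finitely many numbers $2s_b-d_\theta$, of an integer at least $-2Dp$, and of a finite sum of numbers $d_{\theta'}$. So the slacks form a locally finite set. The same then holds for the defects of petals, by \eqref{eq:slack}, and for the degrees, by \eqref{eq:open} and Lemma~\ref{lem:petals}.

(iii) Lowering every $\rho(b)$ by $c$ lowers $\omega$ by $cV$. Hence $\rho$ is interior if and only if $\omega\geq cV$ for some $c>0$. By (ii), it remains to prove such a bound under the assumption that only finitely many graphs have degree at most $D$.

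By local finiteness, each infimum $d_\theta$ is attained. Call the petals that attain it \emph{tight}. By \eqref{eq:slack}, these are the petals whose trees carry only zero slacks. If some $d_\theta$ were zero, Lemma~\ref{lem:ring} would give infinitely many graphs of degree at most $D$. So $d:=\min_\theta d_\theta>0$, and a petal with $k$ children has slack at least $kd-c_1$, for a constant $c_1$. Petals of zero slack therefore have boundedly many children. Positive slacks are bounded away from zero, so there is also a constant $c_2$ such that
\begin{equation}\label{eq:arity}
k+1\leq c_2\,\sigma(S)\qquad\text{whenever }\sigma(S)>0.
\end{equation}

Tight petals have at most $M$ bubbles, for some constant $M$. Otherwise their trees would have unbounded depth, and we could find tight petals $S'\subset S$ of the same type with $R=S\setminus S'$ arbitrarily large. The graph $R$ is connected by (P2). Since $S$ and $S'$ have the same $\lambda$ and the same $\delta$, inequality \eqref{eq:cut} gives $\Psi(R)\geq\Psi(S)-\Psi(S')=2s(R)$. By Lemma~\ref{lem:ring} with $m=1$, the double of $R$ has degree $D+2s(R)-\Psi(R)\leq D$. This contradicts our assumption.

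Now let $S$ be any petal, and consider a maximal connected cluster of vertices of zero slack in its tree. Take the petal at the top of the cluster, and replace each petal hanging just below the cluster by a tight petal of the same type. By (P1) and \eqref{eq:slack}, the result is tight. So the cluster has at most $M$ vertices. Its top is either $S$ or a child of a vertex of positive slack. With \eqref{eq:slack} and \eqref{eq:arity}, this yields
\[
V(S)\leq M+M\sum_{\sigma>0}(k+1)\leq M+Mc_2\,\delta(S)\leq M(d^{-1}+c_2)\,\delta(S).
\]
Finally, \eqref{eq:open} and Lemma~\ref{lem:petals} give $V(\cG)\leq2M(d^{-1}+c_2)\,\omega(\cG)$ for every vacuum graph.
\end{proof}

\begin{corollary}
For every bubble $b$, there is exactly one scaling $\rho^*(b)$ for which the model with interaction $b$ has a large $N$ expansion with infinitely many graphs at some order. It is rational.
\end{corollary}
\begin{proof}
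The set $\cA\subset\mathbb R$ is stable under increasing $\rho$, and it contains the standard scaling recalled below. It lies in $[0,\infty)$, because two copies of $b$ joined node to node have degree $2\rho$. Hence $\cA=[\rho^*,\infty)$, and Theorem~\ref{thm:poly} applies.
\end{proof}

\noindent\emph{Remark.} The proofs of this section also apply to $U(N)^{\otimes D}$ models, provided that $\cB$ and $\rho$ are invariant under complex conjugation. One records the node colors in the types, and alternates $S$ with its conjugate in Lemma~\ref{lem:ring}.

\section{Standard scaling, leading order}\label{sec:lo}

Let $F_{ij}(b)$ be the number of cycles of colors $i,j$ in $b$. In this section and the next we use the standard scaling
\[
\rho_0(b)=\frac1{D-1}\sum_{i<j}\big(F_{ij}(b)-1\big),
\]
defined for all bubbles, including $b_2$. A bubble is \emph{maximally single-trace} (MST) if all its $F_{ij}$ equal $1$.

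\subsection{The degree and the cycle space}

The subgraph of $\cG$ with colors $0,i,j$ is a ribbon graph, called a jacket. It has $v_{ij}=\sum_bn_bF_{ij}(b)$ vertices, $L$ edges and $F_i+F_j$ faces. Let $c_{ij}$ be its number of components. As in \cite{CT,FRV}, equation \eqref{eq:degree} can be rewritten as
\[
\omega=\frac1{D-1}\sum_{i<j}(k_{ij}+2h_{ij}),\qquad k_{ij}=2c_{ij}-v_{ij}+L-F_i-F_j,\qquad h_{ij}=v_{ij}-V-c_{ij}+1.
\]
Here $k_{ij}\geq0$ is the total demigenus of the jacket. Moreover $h_{ij}\geq0$, because identifying the $v_{ij}$ vertices into $V$ classes makes the jacket connected. So $\rho_0$ is admissible.

We now work modulo $2$, as in Mac Lane's planarity criterion. A face, seen as a set of lines, belongs to the cycle space $Z$ of $\Gamma(\cG)$. Let $U_i$ be the span of the faces of color $i$. Then $U_i+U_j$ is the cut space of the dual of the jacket, and has dimension $F_i+F_j-c_{ij}$. Its codimension in $Z$ is thus $k_{ij}+h_{ij}$, and
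\begin{equation}\label{eq:span}
\omega(\cG)=0\quad\Longleftrightarrow\quad U_i+U_j=Z\ \text{ for all }i\neq j.
\end{equation}

\begin{definition}
A \emph{spanning system} on a connected multigraph consists of $D$ partitions of its edges into even subgraphs, still called faces, such that any two of the partitions span the cycle space.
\end{definition}

Restricting the faces to a block, contracting an edge, or deleting a loop all turn a spanning system into a spanning system, because these operations project one cycle space onto the other.

\begin{lemma}\label{lem:block}
Consider a spanning system on a loopless block $\Lambda$ with $V\geq2$ vertices.
\begin{enumerate}
\item[(i)] For $i\neq j$, the graph $\Lambda^*_{ij}$, in which each edge of $\Lambda$ joins its two faces of colors $i$ and $j$, is connected.
\item[(ii)] Every face is a circuit, and for each color $\sum_f(|f|-2)=V-2$.
\item[(iii)] $\Lambda$ has no $K_4$ minor.
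\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise the cycle space would be a direct sum over two complementary sets of edges, and every circuit would lie in one of them. But any two edges of a block lie on a common circuit.

(ii) By (i), $F_i+F_j-1=L-V+1$ for all $i\neq j$. As $D\geq3$, this forces $2F_i=L-V+2$, which is the stated identity. A face which is not a circuit could be split in two, giving a spanning system with a larger $F_i$. This is impossible.

(iii) After contracting edges and deleting loops, we may assume that $\Lambda$ is $K_4$ with multiple edges. By (ii), the faces of a given color which are not digons are either one $4$-circuit or two triangles. Merging parallel edges maps the cycle space onto that of $K_4$, which has dimension $3$, and kills the digons. The faces of each color sum to the whole edge set. So the images of the longer faces of colors $i$ and $j$ sum to zero and span a space of dimension $3$. There must be four of them, and they must be the four distinct triangles of $K_4$. Three colors would thus give three disjoint pairs among four triangles, a contradiction.
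\end{proof}

\subsection{Classification}

We use two moves. A \emph{mirror insertion} \cite{FRV} takes two copies of an MST bubble $H$ with a marked node $x$, joins each node other than $x$ to its twin, and inserts the result on a line through the two copies of $x$. A \emph{contraction} deletes a line between two different bubbles $b,b'$, together with its two nodes, and reconnects the edges color by color. This creates a connected sum $b\sharp b'$.

Both moves preserve the degree. The first increases both $s$ and $F$ by $\frac D2N_H-D$. The second changes neither, since $F_{ij}(b\sharp b')=F_{ij}(b)+F_{ij}(b')-1$.

\begin{definition}
The family $\cM$ is generated by these two moves from the \emph{ring}, which is $b_2$ closed by one line.
\end{definition}

Let $\beta$ be a block of $\Gamma(\cG)$, where each loop counts as a block. The graph $\cG_\beta$ keeps only the lines of $\beta$ and their nodes. Two of these nodes are joined by an edge of color $i$ when a face of color $i$ goes from one to the other without using a line of $\beta$. Such a path returns to the bubble it started from. So each vertex $u$ of $\beta$ becomes a colored graph $u_\beta$, and the faces of $\cG_\beta$ are the nonempty intersections of the faces of $\cG$ with $\beta$.

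\begin{theorem}\label{thm:class}
With the standard scaling and arbitrary bubbles, a vacuum graph $\cG$ has degree zero if and only if both of the following hold:
\begin{enumerate}
\item[(a)] for each block $\beta$, all the $u_\beta$ are MST bubbles and $\cG_\beta\in\cM$;
\item[(b)] for all $i\neq j$, the bipartite graph $I_{ij}$, which joins each block to the faces of color $i$ or $j$ that meet it, is a forest.
\end{enumerate}
In this case $\Gamma(\cG)$ has no $K_4$ minor.
\end{theorem}
\begin{proof}
We first show that a block $\beta$ satisfies (a) if and only if its faces form a spanning system. Graphs in $\cM$ have degree zero, so one direction follows from \eqref{eq:span}. For the converse we use induction on the number of lines. A loop gives the ring, so let $\beta$ be loopless.

The lines attached to a cycle of colors $i,j$ in $u_\beta$ meet each face of color $i$ or $j$ an even number of times. They are thus orthogonal to the cycle space, and form a cut of $\beta$. Since $\beta\setminus u$ is connected, this cut contains all lines at $u$. Hence $u_\beta$ is MST, and $\cG_\beta$ has degree zero.

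If $\beta$ has two vertices, all faces are digons by Lemma~\ref{lem:block}(ii). The lines then define an isomorphism between the two bubbles, and $\cG_\beta$ comes from the ring by one insertion and one contraction.

Otherwise, some vertex $u$ has exactly two neighbours $v$ and $w$, because a simple graph with minimum degree at least three has a $K_4$ minor \cite{Dirac}. If $u$ carries only two lines, then $u_\beta=b_2$. We erase it, which undoes an insertion of $b_2$ followed by a contraction, and apply induction.

We may therefore assume that the set $Q$ of lines between $u$ and $v$ has more than one element. Contract $\beta\setminus u$ onto the two vertices $v,w$ and delete the loops. By Lemma~\ref{lem:block}(ii), each color of the contracted system has one triangle, and its other faces are digons. So, for each color, one face of $\beta$ meets $Q$ in a single line, and the other faces meeting $Q$ do so in two lines. The latter are digons, since the faces of $\beta$ are circuits.

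It follows that the ends of $Q$ induce isomorphic subgraphs of $u_\beta$ and $v_\beta$, each attached to the rest of its bubble by one edge of each color. In other words $u_\beta=H\sharp u'$ and $v_\beta=H\sharp v'$, where $H$, $u'$ and $v'$ are MST. Replace $u_\beta$, $v_\beta$ and $Q$ by $u'$, $v'$ and a single line. We obtain a smaller block, from which $\cG_\beta$ is recovered by one insertion and two contractions. It has degree zero, and induction applies.

It remains to assemble the blocks. If $\omega(\cG)=0$, every block carries a spanning system. Assume now that every block does. By Lemma~\ref{lem:block}(i), which is trivial for a loop, the dimension of the cycle space of a block is one less than its degree in $I_{ij}$. The same statement shows that $I_{ij}$ has $c_{ij}$ components. As $Z$ is the direct sum of the cycle spaces of the blocks,
\[
\dim Z-\dim(U_i+U_j)=\#\{\text{edges of }I_{ij}\}-\#\{\text{blocks}\}-F_i-F_j+c_{ij}.
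\]
This is the number of independent cycles of $I_{ij}$. We conclude with \eqref{eq:span} and Lemma~\ref{lem:block}(iii).
\end{proof}

For example, close the sextic prism of rank three by a line parallel to each rung. The three blocks are loops, and they share one face pairwise, in three different colors. Condition (b) holds, although the three colors together form a cycle.

\section{Standard scaling: critical behaviour}\label{sec:critical}

Write the two-point function as $N^{-D/2}\,G_N\prod_k\delta_{i_kj_k}$, and let $G_{LO}$ and $F_{LO}$ be the coefficients of $N^0$ in $G_N$ and in $N^{-D}\ln Z_N$. Then $G_{LO}-1$ counts the open graphs with two ordered legs that close into a graph of degree zero. As in the Wick expansion, each bubble comes with an identification with an element $b$ of $\cB$, and has weight $-t_b$. These objects have no automorphisms.

We will use the Drmota--Lalley--Woods theorem in the following form (see \cite[Section VII.6]{FS} and \cite[Section 2.2]{Drmota}). Let $Y=P(g,Y)$ be a finite polynomial system with non-negative coefficients, with $P(0,Y)=0$ and $P(g,0)\neq0$. Suppose that it is nonlinear in $Y$ and that its dependency graph is strongly connected. Then all components of the solution have the same radius of convergence $g_c\in(0,\infty)$. Near $g_c$, each has the form $A(g)-B(g)\sqrt{1-g/g_c}$, with $A,B$ analytic and $B(g_c)>0$.

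\begin{theorem}\label{thm:crit}
For any finite $\cB$, the series $G_{LO}$ is algebraic in the couplings. Suppose that $\cB$ generates at least one graph of degree zero, and set $t_b=-a_b\,g^{N_b/2}$ with $a_b>0$. Then $G_{LO}$ has a square root singularity at its radius of convergence $g_c$. The singular part of $F_{LO}$ is of order $(1-g/g_c)^{2-\gamma_{LO}}$, with $\gamma_{LO}=1/2$.
\end{theorem}
\begin{proof}
\emph{Networks.} A \emph{host} is a graph of degree zero built from $\cB\cup\{b_2\}$. A \emph{network} is an open graph $C$ built from $\cB$, whose ordered legs are divided into a nonempty first side, followed by a possibly empty second side. We require that $C$ occurs in some host in the following way. All first-side legs lead to one bubble $u$. All second-side legs, if there are any, lead to another bubble $v$, which is connected to $u$ outside $C$.

The \emph{class} of $C$ is its boundary, with the ordering and the sides. There are at most $2p$ legs, hence finitely many classes. Exchanging two networks of the same class changes the degrees of their two hosts by opposite amounts. Degrees are non-negative, so both stay zero. Networks of the same class are therefore interchangeable in any host.

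\emph{Pivots.} If the second side is empty, the \emph{pivot} $w$ of $C$ is the bubble carrying the first leg. Otherwise, some bubble of $C$ meets all paths in $C$ between the two sides. If not, Menger's theorem would give two disjoint such paths. They can be joined inside $C$, and with $u$ and $v$ they would form a $K_4$ minor, against Theorem~\ref{thm:class}. We then define the pivot $w$ as the separating bubble closest to $u$.

Each component of $C\setminus w$ is adjacent to $w$ and to at most one of $u,v$. It is again a network, whose sides lead to $(u,w)$, to $(w,v)$, or to $w$ alone. Indeed, $w$ is connected to $u$ outside a component of the first kind, either by the first leg or by way of $v$. The second kind is symmetric. We order the legs of each component using the order of the legs of $C$ and of the nodes of $w$.

The \emph{pattern} of $C$ records $w$, the classes of these components, and how they are all attached to $w$ and to the legs of $C$. There are finitely many patterns. Filling a pattern that occurs with arbitrary networks of the prescribed classes gives a network of the same class as $C$.

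The pivot of this new network is still $w$. This is clear when the second side is empty. In the other case, a separating bubble $w$ is the closest to $u$ exactly when it carries a first-side leg or at least two components join it to $u$. Indeed, if it carries no such leg and there is only one such component, the pivot of that component is a closer separating bubble. This criterion depends only on the pattern.

\emph{Equations.} The generating functions $Y_\kappa$ of the classes $\kappa$ thus satisfy a finite polynomial system, with one monomial for each pattern. Each monomial contains the factor $-t_b$ of its pivot, so the solution is unique and algebraic. Let $\kappa_1$ be the class with one leg on each side. Since degrees add under two-point insertions, $G_{LO}=1+Y_{\kappa_1}$. We keep only the classes on which $Y_{\kappa_1}$ depends, directly or not.

Let $E$ be a network of class $\kappa_1$, which exists by hypothesis. Starting from any class and decomposing repeatedly, we reach a network with a single bubble $w$. It has at least two legs and $N_w\geq4$, so it has at least three legs and loops in total. Insert $E$ on all of them except the first leg. The class is unchanged and the pivot is $w$. There are now at least two components, and the one on the second leg has class $\kappa_1$. So the system is nonlinear and strongly connected, and the theorem quoted above applies. The Schwinger--Dyson equation $G_{LO}=1+2g\,\partial_gF_{LO}$ gives the exponent.
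\end{proof}

\section{Optimal scaling: two models of rank three}\label{sec:examples}

In this section $D=3$. Our strategy is to use a large random piece of a bubble as a composite field, which the dominant graphs are forced to pair with a copy of itself.

\subsection{Rigid colored graphs}

\begin{lemma}\label{lem:random}
Fix $K\geq100$ and a finite set of indices $\alpha$. For every large even $P$, there are $3$-colored graphs $H_\alpha$ on $P$ nodes with the following properties.
\begin{enumerate}
\item[(H1)] They have no cycle shorter than $5K$.
\item[(H2)] Every set $R$ of at most $P/2$ nodes of $H_\alpha$ is left by at least $\min(|R|,K)$ edges.
\item[(H3)] Any $m$ disjoint lines drawn between nodes of $H_\alpha$ close at most $5m/4$ faces.
\item[(H4)] Let $\phi$ be an injection from a set of more than $P-K$ nodes of $H_\alpha$ into $H_{\alpha'}$. If it maps all but at most $3K$ edges of $H_\alpha$ to edges of the same color, then $\alpha'=\alpha$ and $\phi$ has a fixed point.
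\end{enumerate}
\end{lemma}
\begin{proof}
Let each $H_\alpha$ consist of three uniform perfect matchings, all independent. The numbers of short cycles converge to independent Poisson variables (see \cite{Janson,Wormald}), so the probability of (H1) is bounded away from zero. It suffices to show, for each other property, that the probability that it fails while (H1) holds tends to zero.

(H2) A set $R$ of fewer than $5K$ nodes induces a forest, and is left by more than $|R|$ edges. A given set of size $x$ is left by exactly $k$ edges of a given color with probability at most
\[
P^{2k}\,\frac{(x-k-1)!!\,(P-x-k-1)!!}{(P-1)!!}\leq P^{2k+1}\binom Px^{-1/2}.
\]
The expected number of violating sets with $5K\leq x\leq P/2$ is thus at most $K^3P^{2K+4}\binom P{5K}^{-1/2}$, which tends to zero.

(H3) Take a minimal violation, with $m$ lines closing $f>5m/4$ faces of total length $T$. By minimality each line lies in at least two of these faces, so $T\geq2m$. If $T=2m$, the edges of these faces form $v\leq2m/(5K)$ disjoint cycles. These are the vertices of a ribbon graph with $m$ edges and $f$ faces. Euler's relation gives $f\leq m+v\leq5m/4$, a contradiction. Hence $T>2m$.

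Let $C$ denote absolute constants. There are at most $C^m(P/m)^{2m}m^m$ choices for the lines. We then trace the faces. Each of the $T$ steps either closes a face or chooses among at most $2m$ nodes, so there are at most $C^mm^{T-f}$ choices for the edges. These edges are all present with probability at most $(C/P)^T$, because $\prod_{j<k}(P-1-2j)\geq(P/2e)^k$ for $k\leq P/2$. As $T\leq3m$, the expected number of minimal violations is at most
\[
\sum_{m,T,f}C^m(m/P)^{T-2m}\,m^{m-f}\leq\frac1P\sum_{m\geq1}C^mm^{1-m/4}=O(1/P).
\]

(H4) Condition on the edges of colors $1$ and $2$. Suppose that $\phi$ has no fixed point, which includes the case $\alpha'\neq\alpha$. Let $X$ be the set of ends of the exceptional edges, so that $|X|\leq6K$. By (H1), colors $1$ and $2$ form at most $P/(5K)+6K$ components outside $X$. On each of them, $\phi$ is determined by the image of one node. There are therefore at most $P^{P/(5K)+O(K)}$ candidates $(X,\phi)$.

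Fix one, and reveal color $3$ in rounds. In each round, choose $x\notin X$ such that the edges at $x$ and at $\phi(x)$ are both still hidden. Reveal the edge $xy$, and then the edge at $\phi(x)$, which must lead to $\phi(y)$. So either $y=\phi(x)$, or the second edge hits a prescribed node. A round reveals at most four nodes and rules out at most eight choices of $x$. We can thus play $\lfloor P/10\rfloor$ rounds, each of which succeeds with conditional probability at most $4/P$. Finally, $P^{P/(5K)+O(K)}(4/P)^{\lfloor P/10\rfloor}$ tends to zero.
\end{proof}

\subsection{Composite fields}

\begin{definition}
A \emph{template} is a finite set of \emph{slots}, each of some \emph{species} $\alpha$. A slot of species $\alpha$ has an even number $r_\alpha$ of labeled \emph{ports}. All ports are paired by \emph{wires}, which connect the slots together. A \emph{gluing} of $n$ copies of the template pairs slots of equal species, identifying ports with equal labels. We write $\ell$ for the number of closed loops formed by the wires.
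\end{definition}

\begin{lemma}\label{lem:simul}
Suppose that a template has $\nu$ wires, and that all its connected gluings satisfy $\ell\leq(\nu/2-1)n+2$. Then there is a bubble $b$ of rank three with the following properties at $\rho(b)=1/2$. Each connected gluing defines a vacuum graph with $n$ bubbles and degree
\begin{equation}\label{eq:template}
\omega=3+(\nu/2-1)n-\ell\geq1,
\end{equation}
and all other vacuum graphs have degree greater than $1$.
\end{lemma}
\begin{proof}
Let $r=\max r_\alpha$ and $K=100(r+1)$, and take graphs $H_\alpha$ from Lemma~\ref{lem:random}. In $H_\alpha$, cut $r_\alpha/2$ edges of color $1$ at mutual distance greater than $K$, and label their ends as ports. We call the result a \emph{cell}. It has the following property:
\begin{equation}\label{eq:star}
\text{every nonempty set $R$ of fewer than $K$ nodes has a node with two uncut edges leaving $R$.}
\end{equation}
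Indeed, by (H1) the uncut edges in $R$ form a forest with at most one port per tree. We take an isolated node, or a leaf which is not a port. Cells are connected by \eqref{eq:star} and (H2). The bubble $b$ is obtained by replacing each slot by a cell, and each wire by an edge of color $1$.

Consider a pairing of the nodes of $n$ copies of $b$, with $c$ connected components. A cell is \emph{clean} if there is another cell of its species such that each of its nodes is paired with its twin in that cell. Pairings in which all cells are clean correspond bijectively to gluings. They have $F=\ell+(3N_b/4-\nu/2)n$, because the other faces are digons. Since $s_b=3N_b/4-1$, this gives \eqref{eq:template}.

We claim that, for even $n$, all cells are clean in any pairing that maximizes $F-2c$. The lemma follows from this claim. Indeed, the hypothesis then shows that $F-2c\leq s_bn$ for all pairings with $n$ even, and that equality requires all cells to be clean. We apply this to two disjoint copies of a given vacuum graph.

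To prove the claim, suppose that a maximizer has $k>0$ unclean cells. They are paired among themselves. Form a graph $\cG^0$ from these cells and their lines, with the cut edges restored. It has $L=Pk/2$ lines and, say, $F^0$ faces. Call a line \emph{external} if it joins two different cells. Call an edge \emph{good} if it lies in a face of length two with external lines, and \emph{bad} otherwise.

\emph{Step 1: bad edges cost faces.} Let $m$ be the number of lines that are not external. By (H3), at most $5m/4$ faces have no external line. Every other face $f$ has $x_f\geq2$ external lines. Put $E=\sum_f(x_f-2)$. Since $\sum_fx_f=3(L-m)$, we have
\[
F^0\leq\tfrac32L-\tfrac14m-\tfrac12E.
\]
The number $B$ of bad edges is the total length of the faces that contain them. Non-external lines contribute $3m$ to this length. At most $3m$ of these faces have $x_f=2$, and their external lines contribute at most $6m$. The external lines of the faces with $x_f\geq3$ contribute at most $3E$. So $B\leq9m+3E$, and
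\begin{equation}\label{eq:bad}
F^0\leq\tfrac34Pk-B/36.
\end{equation}

\emph{Step 2: each unclean cell has at least $K$ bad edges.} Suppose that the cell $X$ has fewer, and consider the components formed by its good edges. By (H2), those with at most $P/2$ nodes contain fewer than $2K$ nodes in total. So there is a larger component, and by (H2) again it misses fewer than $K$ nodes. The lines map this component into a single other cell $X'$, and preserve all but at most $3K$ edges of $X$. By (H4), $X'$ has the same species as $X$, and some node of the component is paired with its twin. This propagates along good edges to the whole component.

The set $R$ of nodes of $X$ which are not paired with their twin in $X'$ is thus nonempty, and has fewer than $K$ elements. Take $x\in R$ as in \eqref{eq:star}. In the original pairing, join $x$ to its twin, and join their two former partners to each other. For two colors, this splits a digon off a face. For the third color, at most one face is lost. If the move disconnects a component, then the two new lines lie in different faces for every color, so $F$ increases by $3$ and $c$ by $1$. In either case $F-2c$ increases, a contradiction.

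\emph{Step 3.} A face of the original pairing which meets an unclean cell either uses one of the at most $rk$ wires at such cells, or is a face of $\cG^0$. By \eqref{eq:bad} and Step 2, there are at most $(3P/4-K/36+r)k$ such faces. Since $n$ is even, each species has an even number of unclean cells, and we may pair them again cleanly. They then carry at least $(3P/4-r/4)k$ digons. The faces which avoid them are unchanged, and $c$ increases by at most $k$. So $F-2c$ increases by at least $(K/36-5r/4-2)k>0$. This contradiction proves the claim.
\end{proof}

\subsection{The two models}

\begin{theorem}\label{thm:ex}
There are bubbles $b$ and $b'$ of rank three, both with $\rho^*=1/2$ and with leading order $\omega=1$ at that scaling, such that:
\begin{enumerate}
\item[(i)] the leading graphs of $b$ are the planar $4$-valent maps, and its susceptibility exponent is $-1/2$;
\item[(ii)] the leading graphs of $b'$ all have two bubbles, so that no scaling of $b'$ has infinitely many leading graphs.
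\end{enumerate}
\end{theorem}
\begin{proof}
(i) Take the template of $\operatorname{Tr}(\Phi\Phi^T\Phi\Phi^T)$, for a real matrix $\Phi$. It has four slots of one species with two ports, and $\nu=4$. Its connected gluings are the $4$-valent maps with properly $2$-colored faces. Euler's relation gives $\ell\leq n+2$, with equality exactly on the sphere. By Lemma~\ref{lem:simul}, the planar maps are the graphs of minimal degree $\omega=1$. There are infinitely many of them, so $\rho^*=1/2$.

The leading term of $\ln Z_N$ is therefore $N^2$ times the planar free energy of this matrix model. By Tutte's formula \cite{Tutte} for rooted $4$-valent planar maps, this free energy is
\[
\sum_{n\geq1}\frac{(-4t_b)^n}{4n}\,\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}n.
\]
The coefficient of $(-t_b)^n$ is of order $48^nn^{-7/2}$, so the exponent is $-1/2$.

(ii) Take two slots $C,C'$ of a species with six ports, and two slots $A_1,A_2$ of two further species with four ports each. For $k=1,2$, wire ports $2k-1,2k$ of $C$ to ports $1,2$ of $A_k$, and the same ports of $C'$ to ports $3,4$ of $A_k$. Wire ports $5,6$ of $C$ to ports $5,6$ of $C'$. Thus $\nu=10$.

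In a connected gluing, the slots $A_k$ are paired by a perfect matching $z_k$ of the $n$ copies. On the $2n$ slots $C,C'$ we then have four perfect matchings. The first is the pairing $\mu$ chosen by the gluing. The second, $\iota$, exchanges $C$ and $C'$ within each copy. The last two, $\hat z_1$ and $\hat z_2$, apply $z_k$ separately to the slots $C$ and to the slots $C'$. Writing $\cyc$ for the number of alternating cycles of two matchings, we have
\[
\ell=2\big[\cyc(\iota,\mu)+\cyc(\hat z_1,\mu)+\cyc(\hat z_2,\mu)\big].
\]

By Euler's relation, three perfect matchings on $2n$ points with $q$ components form at most $n+2q$ bicolored cycles. For $(\iota,\hat z_k,\mu)$ we have $\cyc(\iota,\hat z_k)=n/2$ and $q\leq n/2$. For $(\hat z_1,\hat z_2,\mu)$ we have $\cyc(\hat z_1,\hat z_2)=2y$, where $y=\cyc(z_1,z_2)$. Here $q\leq y+1$, because $\iota$ links these $2y$ cycles in $y$ pairs and the gluing is connected. Hence
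\[
\cyc(\iota,\mu)+\cyc(\hat z_k,\mu)\leq\tfrac32n\quad(k=1,2),\qquad \cyc(\hat z_1,\mu)+\cyc(\hat z_2,\mu)\leq n+2.
\]
Adding the three inequalities gives $\ell\leq4n+2$, so Lemma~\ref{lem:simul} applies.

Equality holds for $n=2$ and $\mu=\hat z_1=\hat z_2$. Suppose that it holds for some $n>2$. The first two inequalities are then equalities, so $\mu$ can only join different copies if they are paired by both $z_1$ and $z_2$. Two such copies would form a connected component. Hence $\mu=\iota$. But then $\ell=4n$, a contradiction.

Finally, $\mu=\iota$ and $y=1$ give a connected gluing with $\ell=4n$ for every even $n$. These are infinitely many graphs of degree $3$, so $\rho^*=1/2$. For $\rho>1/2$, every order is finite by Theorem~\ref{thm:poly}.
\end{proof}

The first model does not contradict Theorem~\ref{thm:crit}. Each of its four cells contains a cycle of colors $2,3$, so $\rho_0(b)\geq3/2>\rho^*(b)$.

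\section{Conclusion}

For every finite set of $O(N)^{\otimes D}$ invariants, the admissible scalings form a rational polyhedron, and on its boundary infinitely many graphs contribute with the same non-negative power of $N$. This power need not be the leading one. At the standard scaling, the graphs of degree zero are mirror melons up to contractions, assembled along bicolored forests. Whenever such graphs exist, positive weights give them the exponent $1/2$ of branched polymers. At the optimal scaling this universality fails, already in rank three.

\medskip

Some questions remain open. Our use of Dickson's lemma is not effective, and we do not know an algorithm that computes $\rho^*(b)$. We have not treated complex models whose interactions are not closed under conjugation. For general interactions, we have not determined the next-to-leading exponent or the metric scaling limit. Finally, the bubbles of Theorem~\ref{thm:ex} are very large, and it would be useful to find a small explicit bubble of rank three with a planar phase.

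\begin{thebibliography}{99}

\bibitem{Gurau} R.~Gurau, The $1/N$ expansion of colored tensor models, \emph{Ann. Henri Poincar\'e} 12 (2011) 829--847.

\bibitem{BGR} V.~Bonzom, R.~Gurau and V.~Rivasseau, Random tensor models in the large $N$ limit: uncoloring the colored tensor models, \emph{Phys. Rev.} D85 (2012) 084037.

\bibitem{CT} S.~Carrozza and A.~Tanasa, $O(N)$ random tensor models, \emph{Lett. Math. Phys.} 106 (2016) 1531--1559, arXiv:1512.06718.

\bibitem{FRV} F.~Ferrari, V.~Rivasseau and G.~Valette, A new large $N$ expansion for general matrix-tensor models, arXiv:1709.07366.

\bibitem{BNT} V.~Bonzom, V.~Nador and A.~Tanasa, Double scaling limit for the $O(N)^3$-invariant tensor model, \emph{J. Phys. A} 55 (2022) 135201.

\bibitem{PS} S.~Prakash and R.~Sinha, Melonic dominance in subchromatic sextic tensor models, arXiv:1908.07178.

\bibitem{BKMT} G.~Bardy, T.~Krajewski, T.~Muller and A.~Tanasa, Large-$N$ limit of $O(N)^3$-invariant general sextic tensor model, arXiv:2510.19646.

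\bibitem{BonzomReview} V.~Bonzom, Large $N$ limits in tensor models: towards more universality classes of colored triangulations in dimension $d\geq2$, \emph{SIGMA} 12 (2016) 073, arXiv:1603.03570.

\bibitem{BonzomHDR} V.~Bonzom, Some structural and enumerative aspects of discrete surfaces and PL-manifolds, arXiv:2212.12200.

\bibitem{Lionni} L.~Lionni, Colored discrete spaces: higher dimensional combinatorial maps and quantum gravity, PhD thesis, arXiv:1710.03663.

\bibitem{BonzomBalls} V.~Bonzom, Maximizing the number of edges in three-dimensional colored triangulations whose building blocks are balls, arXiv:1802.06419.

\bibitem{BDR} V.~Bonzom, T.~Delepouve and V.~Rivasseau, Enhancing non-melonic triangulations: a tensor model mixing melonic and planar maps, \emph{Nucl. Phys.} B895 (2015) 161--191.

\bibitem{GJS} R.~Gurau, F.~Joos and B.~Sudakov, The large $N$ factorization does not hold for random multi-trace observables in random tensors, 2025.

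\bibitem{BK} J.~Berthold and H.~Keppler, Low order maximally single-trace graphs as the first counterexamples to large $N$ factorization in random tensors, arXiv:2603.08638.

\bibitem{Dirac} G.~A.~Dirac, A property of 4-chromatic graphs and some remarks on critical graphs, \emph{J. London Math. Soc.} 27 (1952) 85--92.

\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Drmota} M.~Drmota, \emph{Random Trees}, Springer, 2009.

\bibitem{Janson} S.~Janson, Random regular graphs: asymptotic distributions and contiguity, \emph{Combin. Probab. Comput.} 4 (1995) 369--405.

\bibitem{Wormald} N.~C.~Wormald, Models of random regular graphs, in \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 239--298.

\bibitem{Tutte} W.~T.~Tutte, A census of planar maps, \emph{Canad. J. Math.} 15 (1963) 249--271.

\end{thebibliography}
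\end{document}
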